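\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\wt}{\widetilde}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Denominators for the Trace Algebras of Two Generic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove a conjecture of \DJ okovi\'c on the bigraded Poincar\'e series of
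the pure and the mixed trace algebras of two generic $n \times n$ matrices.
The conjecture says that the denominators of these series, in lowest terms,
have ratio $(1-s^n)(1-t^n)/(1-s)(1-t)$. We show that it fails whenever $n$ is
divisible by $12$ or $18$. We also find, for every $n$, the multiplicities of
$1-st$ and of all the one-variable factors in both denominators. As a further
application of the method, we show that the pure trace algebra has no bigraded
system of parameters for any $n \ge 5$.
\end{abstract}

\maketitle

\section{Introduction}
All algebras and varieties below are defined over $\C$. Let $M_n$ be the algebra
of $n \times n$ matrices, and let $GL_n$ act on $V_n = M_n \oplus M_n$ by
simultaneous conjugation. The {\sl pure trace algebra} $C_n$ is the ring of
invariant polynomial functions on $V_n$. The {\sl mixed trace algebra} $T_n$ is
the ring of equivariant polynomial maps $V_n \to M_n$. The algebra $C_n$ is
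finitely generated and $T_n$ is a finite $C_n$-module ({\sl cf.}
\cite{Procesi}). Both are bigraded by the degrees in the two matrices. Hence
their Poincar\'e series
\[
P(M;s,t) = \sum_{a,b} \dim (M_{a,b})\, s^a t^b, \qquad M = C_n, \ T_n,
\]
are rational functions. We write $D(M)$ for the denominator of $P(M;s,t)$ in
lowest terms, normalized to have constant term $1$. These series are the same
over every field of characteristic zero.

The series are known explicitly only for small $n$. Teranishi \cite{Teranishi}
studied $C_3$ and $C_4$. Van den Bergh \cite{VdB} gave rational expressions for
general $n$, which are usually not in lowest terms. Berele and Stembridge
\cite{BS} investigated the denominators for small matrices. \DJ okovi\'c
\cite{Dj} then computed both series for all $n \le 6$, and proposed five
conjectures on the basis of his results. One of them compares the two
denominators.

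\begin{conj}[\DJ okovi\'c, \cite{Dj}]\label{conj:Dj}
For every $n \ge 1$, one has
\begin{equation}\label{eqn:Dj}
(1-s)(1-t)\, D(C_n) = (1-s^n)(1-t^n)\, D(T_n).
\end{equation}
\end{conj}

There are two assertions in this formula. The first prescribes how the factors
in $s$ alone or in $t$ alone differ in the two denominators. The second says that
all the remaining factors are the same. We show that the first assertion is true
for all $n$ and that the second is false for infinitely many $n$. Neither proof
requires a computation of the series.

Let $\Phi_m$ denote the $m$th cyclotomic polynomial. By the Hilbert-Serre
theorem, every irreducible factor over $\Q$ of $D(C_n)$ or $D(T_n)$ is, up to a
scalar, of the form $\Phi_m(s^at^b)$, with $(a,b) \in \N^2$ a primitive vector.
Our main result concerns the factors $\Phi_2(st) = 1+st$ and
$\Phi_3(st) = 1+st+s^2t^2$.

\begin{thm}\label{thm:main}
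Let $m \in \{2,3\}$ and let $n$ be a positive multiple of $6m$. Then the
multiplicity of $\Phi_m(st)$ in $D(C_n)$ is exactly $n^2/(6m) + 1$, while its
multiplicity in $D(T_n)$ is at most $n^2/(6m)$.
\end{thm}

\begin{cor}\label{cor:main}
Conjecture~\ref{conj:Dj} is false for every $n$ divisible by $12$ or $18$. For
instance, $(1+st)^{13}$ divides $D(C_{12})$ and does not divide $D(T_{12})$.
\end{cor}

On the positive side, we can show that several factors do behave as
\eqref{eqn:Dj} predicts. Put
\[
F(n) = \frac{n^2 - \epsilon_n}{6}, \quad \text{where} \quad
\epsilon_n = 0,\ 7,\ 4,\ 3 \quad \text{for} \quad
n \equiv 0,\ \pm 1,\ \pm 2,\ 3 \pmod 6.
\]

\begin{thm}\label{thm:positive}
For every $n \ge 2$, the following hold. \\
$(i)$ The factors $1-s$ and $1-t$ have multiplicity $n$ in both $D(C_n)$ and
$D(T_n)$. For $m \ge 2$, the factors $\Phi_m(s)$ and $\Phi_m(t)$ have
multiplicity $\lfloor n/m \rfloor$ in $D(C_n)$ and $\lfloor (n-1)/m \rfloor$ in
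$D(T_n)$. \\
$(ii)$ The factor $1-st$ has multiplicity $F(n)+1$ in both $D(C_n)$ and
$D(T_n)$.
\end{thm}

A {\sl bigraded system of parameters} of $C_n$ is a set of algebraically
independent bihomogeneous elements such that $C_n$ is finite over the subalgebra
they generate. It is shown in \cite{Dj} that there is no such system for
$n = 5, 6$. Our method extends this to all larger $n$.

\begin{thm}\label{thm:hsop}
For $n \ge 5$, the algebra $C_n$ has no bigraded system of parameters.
\end{thm}

Let us comment on the proofs and their sources. The divisor $s^at^b = \zeta$,
for a root of unity $\zeta$, generates a diagonalizable group $H$ acting on
$\Spec (C_n)$. The order of the pole along this divisor is at most the dimension
of the fixed locus of $H$. This relation between denominators and fixed loci is
the one found in Derksen's theory of universal denominators \cite{Derksen}. It
gives the same bound for $C_n$ and $T_n$. To separate the two, we compute the
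leading polar coefficient by a form of the localization formula of equivariant
$K$-theory ({\sl cf.} \cite{BFQ}, \cite{Thomason}). The fixed points are
described by covering quivers, as in the work of Reineke \cite{Reineke}. What is
particular to our situation is that, for $n$ as in Theorem~\ref{thm:main}, every
fixed component of maximal dimension has a periodic dimension vector.
Periodicity makes all the local terms positive for $C_n$ and zero for $T_n$.

We do not decide the other conjectures of \cite{Dj}, and we do not claim that
$n = 12$ is the first value for which \eqref{eqn:Dj} fails.

The paper is arranged as follows. Section~2 contains the localization formula.
In Section~3, we describe the fixed points corresponding to simple modules and
compute their local terms. Section~4 estimates the quadratic form which gives
the dimension of the fixed locus. These estimates are used in Section~5 to find
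the components of maximal dimension. The theorems stated above are proved in
Section~6.

\section{Localization For Bigraded Poincar\'e Series}
In this section, $A$ is any finitely generated commutative $\N^2$-graded algebra
with $A_{0,0} = \C$, and $X = \Spec(A)$. We write $h = (s,t)$ for a point of the
torus $\Gm^2$, and put $h^{\nu} = s^at^b$ for $\nu = (a,b)$. The torus acts on a
bigraded module by letting $h$ multiply the part of degree $\nu$ by $h^{\nu}$.

Fix a primitive vector $\alpha \in \N^2$, an integer $m \ge 1$ and a primitive
$m$th root of unity $\zeta$. Put $\lambda = m\alpha$ and
\[
H = \{h : h^{\lambda} = 1\}, \qquad \Gamma = \Z^2/\Z\lambda, \qquad
\Delta = \{h : h^{\alpha} = \zeta\}.
\]
Then $H \cong \Gm \times \mu_m$ has character group $\Gamma$, and $\Delta$ is a
connected component of $H$. A monomial $h^{\nu}$ is identically $1$ on $\Delta$
if and only if $\nu \in \Z\lambda$. For a finitely generated bigraded $A$-module
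$M$, the multiplicity of $\Phi_m(h^{\alpha})$ in the reduced denominator of
$P(M) = P(M;s,t)$ is the order of its pole along $\Delta$.

The fixed subscheme $X^H$ is defined by the ideal $I$ generated by the
bihomogeneous elements whose degree is not in $\Z\lambda$. Put
$\delta = \dim X^H$ and $u = h^{\lambda}$. Let $\fq \supset I$ be a bihomogeneous
prime ideal. Then $P(A/\fq)$ is a rational function of $u$ alone. It has a pole
of order $\dim (A/\fq)$ at $u = 1$, with positive leading coefficient. Thus every
irreducible component $Z = V(\fp)$ of $X^H$ of dimension $\delta$ has a
{\sl degree}
\[
d(Z) = \lim_{u \to 1}\, (1-u)^{\delta} P(A/\fp) > 0.
\]

If $X$ is smooth at $z \in X^H$, then so is the scheme $X^H$, and its conormal
space $N^*_z$ is the sum of the non-trivial $H$-eigenspaces in the cotangent
space of $X$ ({\sl cf.} \cite{Iversen}). We write $M(z)$ for the fiber of $M$ at
$z$. This too is a representation of $H$.

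\begin{prop}\label{prop:localization}
Let $M$ be a finitely generated bigraded $A$-module. \\
$(i)$ The function $(1-u)^{\delta}P(M)$ is regular at the generic point of
$\Delta$. \\
$(ii)$ Suppose that every $\delta$-dimensional component $Z$ of $X^H$ meets the
open set where $X$ is smooth and $M$ is locally free. Then, as rational functions
on $\Delta$,
\begin{equation}\label{eqn:localization}
\left.(1-u)^{\delta}P(M)\right|_{\Delta} =
\sum_{\dim Z = \delta} d(Z)\,
\frac{\tr \left(h \,|\, M(z)\right)}{\det \left(1-h \,|\, N^*_z\right)},
\end{equation}
where $z$ denotes a general point of $Z$.
\end{prop}

\begin{proof}
Let $L$ be a finitely generated bigraded $A/I$-module. Since $A/I$ lives in the
degrees $\Z\lambda$, there is a decomposition
$L = \bigoplus_{\gamma \in \Gamma} L_{[\gamma]}$ into submodules, according to
the class of the degree in $\Gamma$. For a component $Z = V(\fp)$ of dimension
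$\delta$, put
\[
\chi_Z(L) = \sum_{\gamma \in \Gamma}
{\rm length}\left((L_{[\gamma]})_{\fp}\right) h^{\gamma}.
\]
We claim that $(1-u)^{\delta}P(L)$ is regular along $\Delta$ and that
\begin{equation}\label{eqn:loc1}
\left.(1-u)^{\delta}P(L)\right|_{\Delta} = \sum_{\dim Z = \delta} d(Z)\chi_Z(L).
\end{equation}
Both sides are additive in short exact sequences. Moreover, $L$ has a finite
filtration whose quotients are shifts of modules $A/\fq$, with $\fq \supset I$ a
bihomogeneous prime. For such a quotient, both sides vanish if
$\dim(A/\fq) < \delta$, and they agree by the definition of $d(Z)$ otherwise.
This proves the claim.

Now choose bihomogeneous generators $f_1, \dots, f_r$ of $I$ whose degrees
$\nu_1, \dots, \nu_r$ lie outside $\Z\lambda$. The Koszul homology modules
$L_i = H_i(f_1, \dots, f_r; M)$ are finitely generated over $A/I$, and
\begin{equation}\label{eqn:loc2}
P(M) \prod_{j=1}^{r} (1 - h^{\nu_j}) = \sum_i (-1)^i P(L_i).
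\end{equation}
None of the factors $1-h^{\nu_j}$ vanishes identically on $\Delta$. This proves
$(i)$.

For $(ii)$, fix $Z = V(\fp)$. The local ring $A_{\fp}$ is regular with maximal
ideal $IA_{\fp}$. After renumbering, $f_1, \dots, f_c$ is a regular system of
parameters of $A_{\fp}$. Choose also a bigraded free module $M'$ and a bigraded
map $M' \to M$ which is an isomorphism at $\fp$. Consider the kernel and the
cokernel of this map, the module $I/(f_1, \dots, f_c)$, and the higher Koszul
homology of $f_1, \dots, f_c$ on $A$. These are finitely generated bigraded
modules which vanish at $\fp$. Hence they are all killed by one bihomogeneous
element $a \notin \fp$.

Over $A[1/a]$, each $f_j$ with $j > c$ is a bihomogeneous combination of
$f_1, \dots, f_c$. A bigraded change of basis in the Koszul complex replaces
these $f_j$ by zero. The homology of the complex over $A[1/a]$ is therefore the
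tensor product of $(M'/IM')[1/a]$ with an exterior algebra on generators of
degrees $\nu_j$, $j > c$. For a general $z \in Z$, we get
\[
\sum_i (-1)^i \chi_Z(L_i) =
\tr\left(h \,|\, M(z)\right) \prod_{j > c} (1-h^{\nu_j}).
\]
Since $f_1, \dots, f_c$ give a basis of $N^*_z$, we also have
$\det(1-h \,|\, N^*_z) = \prod_{j \le c}(1-h^{\nu_j})$. The formula
\eqref{eqn:localization} now follows from \eqref{eqn:loc1} and \eqref{eqn:loc2}.
\end{proof}

\section{Fixed Points And Graded Modules}
We regard a pair $(x,y) \in V_n$ as a module of dimension $n$ over the free
algebra $\C\langle x,y \rangle$, and put $X_n = \Spec(C_n)$. We shall use the
following standard facts ({\sl cf.} \cite{Artin}, \cite{Luna}, \cite{LP}). The
points of $X_n$ are the isomorphism classes of semisimple modules of dimension
$n$, and direct sum defines morphisms $X_a \times X_b \to X_{a+b}$. The simple
modules form a smooth dense open subset $X^s_n$ of dimension $n^2+1$, over which
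$V_n \to X_n$ is a principal $PGL_n$-bundle. In particular, $T_n$ is locally free
on $X^s_n$, and its fiber at a simple module $E$ is $\End(E)$.

The torus acts on $X_n$ by $h \cdot (x,y) = (sx, ty)$. We keep the notations
$\lambda, H, \Gamma$ of Section~2 and let $e_1, e_2 \in \Gamma$ be the classes of
the standard basis vectors.

\subsection{Gradings}
A {\sl $\Gamma$-grading} of a module $E$ is a decomposition
$E = \bigoplus_{\gamma \in \Gamma} E_{\gamma}$ such that
$xE_{\gamma} \subset E_{\gamma+e_1}$ and $yE_{\gamma} \subset E_{\gamma+e_2}$.
Equivalently, it is a homomorphism $\rho : H \to GL(E)$ such that
\begin{equation}\label{eqn:rho}
\rho(h)\, x\, \rho(h)^{-1} = sx, \qquad \rho(h)\, y\, \rho(h)^{-1} = ty.
\end{equation}
A graded module is thus a representation of the quiver with vertex set $\Gamma$
and arrows $\gamma \to \gamma + e_i$. Its {\sl dimension vector} is the function
$\beta_{\gamma} = \dim E_{\gamma}$. For any finitely supported real function
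$\beta$ on $\Gamma$, we put
\[
\beta(h) = \sum_{\gamma} \beta_{\gamma} h^{\gamma}, \qquad
Q(\beta) = \sum_{\gamma} \beta_{\gamma}
\left(\beta_{\gamma+e_1} + \beta_{\gamma+e_2} - \beta_{\gamma}\right).
\]
Fixed points of tori are described in these terms in \cite{Reineke}. We give the
argument since our group $H$ may be disconnected.

\begin{lem}\label{lem:fixed}
The class $z \in X^s_n$ of a simple module $E$ is fixed by $H$ if and only if $E$
admits a $\Gamma$-grading. If $\beta$ is the dimension vector of such a grading,
then for $h \in H$,
\begin{align}
\tr\left(h \,|\, T_n(z)\right) &= \beta(h)\beta(h^{-1}), \label{eqn:fiber} \\
\tr\left(h \,|\, T^*_zX_n\right) &= 1 + (s+t-1)\,\beta(h)\beta(h^{-1}).
\label{eqn:cotangent}
\end{align}
In particular, $X^H_n$ has dimension $1 + Q(\beta)$ at $z$.
\end{lem}

\begin{proof}
A graded module is fixed by \eqref{eqn:rho}. Conversely, suppose $z$ is fixed.
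Let $\wt{H} \subset H \times GL(E)$ be the group of pairs $(h,g)$ with
$gxg^{-1} = sx$ and $gyg^{-1} = ty$. By Schur's lemma, $\wt{H}$ is a central
extension of $H$ by $\Gm$. It is commutative because $H$ has a dense cyclic
subgroup. It has no non-trivial unipotent elements, and so it is diagonalizable.
The sequence of character groups ends in $\Z$ and hence splits. This gives $\rho$
as in \eqref{eqn:rho}.

Put $v = (x,y)$. For $\phi \in T_n$, we have
$\phi(h \cdot v) = \rho(h)\phi(v)\rho(h)^{-1}$, which proves \eqref{eqn:fiber}.
Next, the linear action $v' \mapsto \rho(h)^{-1}(h \cdot v')\rho(h)$ of $H$ on
$V_n$ fixes $v$ and lifts the action on $X_n$. In the exact sequence
\[
0 \to \C \to \End(E) \xrightarrow{[-,v]} \End(E)^{\oplus 2} \to T_zX_n \to 0,
\]
the first three terms then have characters $1$, $\beta(h)\beta(h^{-1})$ and
$(s+t)\beta(h)\beta(h^{-1})$. The action on functions which defines the bigrading
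is by pull-back. So $h$ acts on the cotangent space by the transpose of its
action on $T_zX_n$, and we get \eqref{eqn:cotangent}. The trivial character of
$H$ has multiplicity $1 + Q(\beta)$ in \eqref{eqn:cotangent}.
\end{proof}

Call a non-zero graded module {\sl graded-simple} if it has no non-zero proper
graded submodule.

\begin{lem}\label{lem:gradedsimple}
Suppose $E$ is graded-simple but not simple. Then it has a module automorphism
which is homogeneous of a non-zero torsion degree in $\Gamma$. In particular,
graded-simple modules are simple if $m = 1$.
\end{lem}

\begin{proof}
Each $\rho(h)$ permutes the submodules of $E$. So the socle is graded, and $E$ is
semisimple. As $E$ is not simple, its ring of module endomorphisms has dimension
greater than one. This ring is stable under conjugation by $\rho(H)$ and is
therefore graded. By Schur's lemma for graded modules, its non-zero homogeneous
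elements are invertible and its part of degree zero is $\C$. Hence there is an
automorphism of some degree $\gamma \neq 0$. Translation by $\gamma$ preserves
the finite support of $\beta$, and so $\gamma$ is torsion.
\end{proof}

To produce graded-simple modules, we use the following criterion.

\begin{thm}[Le Bruyn-Procesi, {\cite[Theorem~4]{LP}}]\label{thm:LP}
Consider a finite strongly connected quiver with at least two vertices which is
not an oriented cycle, and a dimension vector $\beta$ with positive entries.
There is a simple representation of dimension vector $\beta$ if and only if every
vertex $v$ satisfies
\[
\beta_v \le \sum_{v \to w} \beta_w \quad \text{and} \quad
\beta_v \le \sum_{w \to v} \beta_w,
\]
the sums being taken over arrows.
\end{thm}

\subsection{Periodic dimension vectors}
From here to the end of Section~5, we take $\alpha = (1,1)$. We write
$H_m, \Gamma_m, Q_m$ for the objects attached to $\lambda = (m,m)$. The
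{\sl level} is the homomorphism
\[
\ell : \Gamma_m \to \Z, \qquad \ell(a,b) = a-b.
\]
Its kernel is the torsion subgroup of $\Gamma_m$, which is cyclic of order $m$
and generated by $e_1+e_2$. We say that $\beta$ is {\sl periodic} if it is
constant on each level, that is, $\beta_{\gamma} = b_{\ell(\gamma)}$ for a
sequence $b = (b_j)_{j \in \Z}$. For $m = 1$, every $\beta$ is periodic.

\begin{lem}\label{lem:periodic}
Let $z \in X^s_n$ be given by a $\Gamma_m$-graded module with periodic dimension
vector. Let $h = (s, \zeta/s) \in \Delta$, where $s$ is transcendental and
$|s| = 1$. Then \\
$(i)$ $\det(1-h \,|\, N^*_z)$ is a positive real number. \\
$(ii)$ $\tr(h \,|\, T_n(z))$ is a positive real number if $m = 1$, and is zero if
$m > 1$.
\end{lem}

\begin{proof}
The $m$ characters of level $j$ take the values $\zeta^ks^j$, $0 \le k < m$, at
$h$. Hence $\beta(h) = 0$ if $m > 1$. If $m = 1$, then
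$\beta(h)\beta(h^{-1}) = |\sum_j b_js^j|^2 > 0$. So $(ii)$ follows from
\eqref{eqn:fiber}.

Put $r_j = \sum_i b_ib_{i+j}$ and $w_j = m(r_{j-1} + r_{j+1} - r_j)$, so that
$w_{-j} = w_j$. By \eqref{eqn:cotangent}, every non-trivial character of level
$j$ has multiplicity $w_j$ in $N^*_z$. Therefore,
\[
\det\left(1-h \,|\, N^*_z\right) =
\prod_{k=1}^{m-1}(1-\zeta^k)^{w_0} \prod_{j \neq 0}(1-s^{mj})^{w_j}
= m^{w_0} \prod_{j > 0} |1-s^{mj}|^{2w_j} > 0. \qedhere
\]
\end{proof}

\begin{exm}
Let $n = 2$, $m = 1$ and $b = (1,1)$. Then $w_0 = 0$ and $w_1 = w_2 = 1$. So the
local term for $C_2$ is $|1-s|^{-2}|1-s^2|^{-2}$, and the one for $T_2$ is
$|1+s|^2$ times this. This agrees with the classical formulas
\[
P(C_2) = \frac{1}{(1-s)(1-t)(1-s^2)(1-t^2)(1-st)}
\]
and $P(T_2) = (1+s)(1+t)P(C_2)$.
\end{exm}

\section{Estimates For The Quadratic Forms}
By Lemma~\ref{lem:fixed}, the largest fixed components in $X^s_n$ are governed by
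the maximum of $Q_m$ on dimension vectors of total dimension $n$. We first treat
$m = 1$. Here $\Gamma_1 = \Z$, and we denote $Q_1$ by
\[
f(b) = 2\sum_j b_jb_{j+1} - \sum_j b_j^2.
\]
Write $n = 6c+r$ with $0 \le r \le 5$, and put $b^{(n)} = c\,(1,2,2,1) + v_r$,
where $v_0, \dots, v_5$ are
\[
(0,0,0,0), \ (1,0,0,0), \ (1,1,0,0), \ (1,1,1,0), \ (1,1,1,1), \ (1,2,1,1).
\]

\begin{lem}\label{lem:maximum}
For $n \ge 1$, the maximum of $f$ on sequences of non-negative integers with sum
$n$ is $F(n)$, and it is attained at $b^{(n)}$. Moreover,
\begin{equation}\label{eqn:super}
F(n_1) + F(n_2) + 2 \le F(n_1+n_2) \quad \text{for} \quad n_1, n_2 \ge 1.
\end{equation}
\end{lem}

\begin{proof}
The maximum exists because the values are integers bounded by $2n^2$. Choose a
maximizing sequence $b$ with the fewest non-zero terms. Its support is an
interval, since closing a gap increases $f$.

Suppose that this interval has at least five elements, and place
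$v = (1,1,0,-1,-1)$ on the first five. The entries of $v$ have sum zero and
$f(v) = 0$. So $k \mapsto f(b+kv)$ is an affine function. Since $b+v$ and $b-v$
are both non-negative, this function is constant by the maximality of $b$.
Increasing $k$ until an entry vanishes, we get a maximizing sequence with a
smaller support. This is a contradiction.

Hence we can assume that $b = (b_0,b_1,b_2,b_3)$. If $\omega$ is a primitive cube
root of unity, a comparison of coefficients shows that
\begin{equation}\label{eqn:squares}
n^2 - 6f(b) = 3\,(b_0-b_1+b_2-b_3)^2 +
4\,\left|b_0 + b_1\omega + b_2\omega^2 + b_3\right|^2.
\end{equation}
The first linear form on the right is congruent to $n$ modulo $2$, and the second
is congruent to $n$ modulo $1-\omega$ in $\Z[\omega]$. So the first term is at
least $3$ if $n$ is odd, and the second is at least $4$ if $3 \nmid n$. This
gives $n^2 - 6f(b) \ge \epsilon_n$.

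Both linear forms vanish at $(1,2,2,1)$, and the right side of
\eqref{eqn:squares} takes the values $0,7,4,3,4,7$ at $v_0, \dots, v_5$. Hence
$f(b^{(n)}) = F(n)$. Finally, putting maximizing sequences for $n_1$ and $n_2$
side by side creates a new term $2b_jb_{j+1} \ge 2$. This proves
\eqref{eqn:super}.
\end{proof}

\begin{lem}\label{lem:average}
Let $m \in \{2,3\}$ and let $\beta$ be a dimension vector on $\Gamma_m$ of total
dimension $n \ge 1$. Then $Q_m(\beta) \le n^2/(6m)$. If equality holds, then
$\beta$ is periodic.
\end{lem}

\begin{proof}
We use the standard inner product on the finitely supported real functions on
$\Gamma_m$. Define orthogonal operators by
$(\tau\beta)_{\gamma} = \beta_{\gamma+e_1}$ and
$(\sigma\beta)_{\gamma} = \beta_{\gamma+e_1+e_2}$. They commute, and
$\sigma^m = 1$. Translation by $e_2$ is $\sigma\tau^{-1}$, whose adjoint is
$\sigma^{-1}\tau$. Therefore,
\[
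Q_m(\beta) = \langle \beta, (1+\sigma^{-1})\tau\beta \rangle - \|\beta\|^2.
\]
Write $\beta = \beta' + \beta''$, where $\beta'$ is periodic and $\beta''$ has
sum zero on each level. The two corresponding subspaces are orthogonal and stable
under $\sigma$ and $\tau$. So $Q_m(\beta) = Q_m(\beta') + Q_m(\beta'')$.

Let $\nu_j$ be the sum of $\beta$ over level $j$. Then $\beta'$ has the value
$\nu_j/m$ on this level, and Lemma~\ref{lem:maximum} gives
\[
Q_m(\beta') = \frac{f(\nu)}{m} \le \frac{n^2}{6m}.
\]
On the second subspace, we have $1 + \sigma + \cdots + \sigma^{m-1} = 0$. Hence
$1+\sigma^{-1}$ acts on it as $0$ if $m = 2$, and as $-\sigma$ if $m = 3$. We get
\[
Q_2(\beta'') = -\|\beta''\|^2, \qquad
Q_3(\beta'') = -\tfrac{1}{2}\,\|\beta'' + \sigma\tau\beta''\|^2.
\]
The operator $\sigma\tau$ shifts the levels by one, so it has no eigenvector of
finite support. In both cases, then, $Q_m(\beta'') < 0$ unless $\beta'' = 0$.
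\end{proof}

\section{Fixed Components Of Maximal Dimension}
In order to apply Proposition~\ref{prop:localization}, we have to show that the
bounds of Section~4 are attained by simple modules, and that the fixed points
outside $X^s_n$ form a set of smaller dimension. Since $H_1$ is connected, it
fixes the class of every simple summand of a module in $X^{H_1}_n$.

\begin{prop}\label{prop:top1}
For $n \ge 2$, the fixed locus $X^{H_1}_n$ has dimension $F(n)+1$, and every
component of this dimension meets $X^s_n$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:fixed} and~\ref{lem:maximum}, we have
$\dim (X^s_k)^{H_1} \le F(k)+1$ for all $k \ge 1$. The fixed points outside
$X^s_n$ are covered by the images of the products $\prod_{i=1}^{p}
(X^s_{n_i})^{H_1}$, where $p \ge 2$ and $\sum_i n_i = n$. By \eqref{eqn:super},
such a product has dimension at most
\[
\sum_{i=1}^{p} \left(F(n_i)+1\right) \le F(n) + 2 - p \le F(n).
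\]

It remains to find a simple graded module of dimension vector $b^{(n)}$. For
$n = 2$, take $x$ and $y$ to be the two off-diagonal matrix units. For $n \ge 3$,
the support of $b = b^{(n)}$ consists of three or four consecutive vertices, with
arrows in both directions between neighbors. One sees from the list of the $v_r$
that $b_j \le b_{j-1} + b_{j+1}$ for all $j$. So a graded-simple module exists by
Theorem~\ref{thm:LP}, and it is simple by Lemma~\ref{lem:gradedsimple}.
\end{proof}

For the rest of this section, let $m \in \{2,3\}$ and put $g(k) = 1 + k^2/(6m)$.

\begin{lem}\label{lem:nonsimple}
For $n \ge 2$, the set $X^{H_m}_n \setminus X^s_n$ has dimension less than
$g(n)$.
\end{lem}

\begin{proof}
The group $H_m/H_1$ has prime order $m$, and it permutes the classes of the
simple summands of a fixed module, preserving their multiplicities. So this
module is a direct sum of {\sl blocks}, each of which is the sum over a single
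orbit. The only one-dimensional module fixed by $H_1$ is the one with
$x = y = 0$. Hence a block of dimension $k$ is of one of the following types.

$(a)$ The one-dimensional module with $x = y = 0$. It has no parameters.

$(b)$ A simple module fixed by $H_m$, with $k > 1$. These modules form a set of
dimension at most $g(k)$, by Lemmas~\ref{lem:fixed} and~\ref{lem:average}. We
claim that $k \ge 2m$. Indeed, the ideal $(x,y)$ cannot act nilpotently on such a
module. So some word of length $2m$ in $x$ and $y$ acts non-trivially on some
homogeneous vector. Each letter raises $a+b$ modulo $2m$ by one, where $(a,b)$ is
the degree in $\Gamma_m$. The successive images of this vector therefore lie in
$2m$ distinct degrees.

$(c)$ An orbit of $m$ distinct simple modules, each of dimension $k/m \ge 2$.
Such a block is determined by a point of $(X^s_{k/m})^{H_1}$. This set has
dimension at most $1 + k^2/(6m^2) < g(k)$.

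The function $g$ is positive and strictly increasing. For $k_1, k_2 \ge 2m$, we
also have
\[
g(k_1+k_2) - g(k_1) - g(k_2) = \frac{k_1k_2}{3m} - 1 > 0.
\]
It follows that the modules with a given list of block types and dimensions form
a set of dimension less than $g(n)$, unless the list consists of a single block
of type $(b)$. There are finitely many lists, and this proves the lemma.
\end{proof}

\begin{lem}\label{lem:existence}
If $n = 6mc$ with $c \ge 1$, there is a simple module of dimension $n$ with a
$\Gamma_m$-grading whose dimension vector satisfies $Q_m(\beta) = n^2/(6m)$.
\end{lem}

\begin{proof}
Let $b = (c,2c,2c,c)$ and $\beta_{\gamma} = b_{\ell(\gamma)}$. Then $\beta$ has
total dimension $n$, and $Q_m(\beta) = mf(b) = 6mc^2 = n^2/(6m)$.

Each vertex has one arrow to, and one arrow from, each of the two neighboring
levels. Going to a neighboring level and back translates a vertex by $e_1+e_2$.
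So the support of $\beta$ is strongly connected. It is not an oriented cycle, and
$b_j \le b_{j-1} + b_{j+1}$ for all $j$. Let $W$ be the vector space of quiver
representations of dimension vector $\beta$. By Theorem~\ref{thm:LP}, the
graded-simple modules form a non-empty open subset of $W$. Putting
$G = \prod_{\gamma} GL_{\beta_{\gamma}}$, we have $\dim W - \dim G = mf(b)$.

Let $W_0 \subset W$ be the subspace where the matrices of $x$ and $y$ on
$E_{\gamma}$ depend only on $\ell(\gamma)$. Let $G_0 \subset G$ be the subgroup
of elements whose components depend only on the level. Then $G_0$ preserves $W_0$
and $\dim W_0 - \dim G_0 = f(b)$. Since $f(b) > 0$ and $m > 1$, we get
\[
\dim (G \cdot W_0) \le \dim G + f(b) < \dim W.
\]
Hence there is a graded-simple module $E \in W$ outside $G \cdot W_0$.

Suppose $E$ is not simple, and let $\phi$ be the automorphism given by
Lemma~\ref{lem:gradedsimple}. As $m$ is prime, we can replace $\phi$ by a power
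and assume that its degree is $e_1+e_2$. Then $\phi^m$ has degree zero and is a
scalar, so after rescaling we have $\phi^m = 1$. Choose a basis of one graded
piece in each level, and carry it to the other pieces of that level by $\phi$.
Since $\phi$ commutes with $x$ and $y$, the module $E$ is given in these bases by
a point of $W_0$. This contradicts the choice of $E$.
\end{proof}

\begin{prop}\label{prop:topm}
Let $m \in \{2,3\}$ and let $n$ be a positive multiple of $6m$. Then $X^{H_m}_n$
has dimension $n^2/(6m)+1$. The general point of every component of this
dimension is a simple module having a grading with periodic dimension vector.
\end{prop}

\begin{proof}
The dimension of $(X^s_n)^{H_m}$ is $g(n)$ by Lemmas~\ref{lem:fixed},
\ref{lem:average} and~\ref{lem:existence}. By Lemma~\ref{lem:nonsimple}, this is
also the dimension of $X^{H_m}_n$, and every component of this dimension meets
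$X^s_n$. At a general point of such a component, Lemma~\ref{lem:fixed} gives a
grading with $Q_m(\beta) = n^2/(6m)$. So $\beta$ is periodic by
Lemma~\ref{lem:average}.
\end{proof}

\section{Proofs Of The Main Results}

\noindent
{\bf Proof of Theorem~\ref{thm:main}:}
We apply Proposition~\ref{prop:localization} with $A = C_n$ and
$\lambda = (m,m)$. By Proposition~\ref{prop:topm}, we have
$\delta = n^2/(6m)+1$, and the formula \eqref{eqn:localization} is valid for both
$M = C_n$ and $M = T_n$. Moreover, Lemma~\ref{lem:periodic} applies to each of
its terms. We evaluate the right side at the points $h = (s, \zeta/s)$ with $s$
transcendental and $|s| = 1$. These points are Zariski dense in $\Delta$.

For $M = C_n$, every fiber is the trivial representation of dimension one. So the
right side is a non-empty sum of positive real numbers. Hence $P(C_n)$ has a pole
of order exactly $\delta$ along $\Delta$.

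For $M = T_n$, every term is zero. Hence $(1-u)^{\delta}P(T_n)$ vanishes on
$\Delta$. Since $1-u$ has a simple zero along $\Delta$, the pole of $P(T_n)$ has
order at most $\delta - 1$.
\hfill $\square$

\medskip
\noindent
{\bf Proof of Corollary~\ref{cor:main}:}
The polynomial $\Phi_m(st)$ is prime to every non-zero polynomial in $s$ alone or
in $t$ alone. So \eqref{eqn:Dj} would force it to have the same multiplicity in
$D(C_n)$ and $D(T_n)$. This contradicts Theorem~\ref{thm:main}, with $m = 2$ if
$12 \mid n$ and with $m = 3$ if $18 \mid n$.
\hfill $\square$

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm:positive}:}
For $(ii)$, we apply Proposition~\ref{prop:localization} with $\lambda = (1,1)$.
Its hypothesis holds, with $\delta = F(n)+1$, by Proposition~\ref{prop:top1}. At
the points considered in Lemma~\ref{lem:periodic}, all the terms of
\eqref{eqn:localization} are positive for both $C_n$ and $T_n$. So both poles
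have order $\delta$.

For $(i)$, it is enough by symmetry to consider $\Phi_m(s)$. Let $\mathcal O$ be
the local ring of $\C[s]$ at $\zeta$. Every factor $\Phi_k(s^at^b)$ of the
denominators other than $\Phi_m(s)$ is a unit in $\mathcal O[[t]]$. Hence the
multiplicity of $\Phi_m(s)$ is the largest order of a pole at $s = \zeta$ among
the coefficients of the powers of $t$.

Put $A = \C[M_n]^{GL_n}$. This is a polynomial ring with generators of bidegrees
$(1,0), \dots, (n,0)$. For a representation $U$ of $GL_n$, let $M_U$ be the finite
$A$-module of equivariant polynomial maps $M_n \to U$. The coefficient of $t^j$
is $P(M_U)$, where $U = S^j(M_n^*)$ in the case of $C_n$, and
$U = M_n \otimes S^j(M_n^*)$ in the case of $T_n$. Each $P(M_U)$ is a polynomial
divided by $\prod_{i=1}^{n}(1-s^i)$. So its pole at $\zeta$ has order at most
$\lfloor n/m \rfloor$. For $j = 0$, the two coefficients are
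\[
\frac{1}{\prod_{i=1}^{n}(1-s^i)} \qquad \text{and} \qquad
\frac{1+s+\cdots+s^{n-1}}{\prod_{i=1}^{n}(1-s^i)},
\]
and these have poles of exactly the asserted orders.

It only remains to show that if $m \ge 2$ divides $n$, and
$U = M_n \otimes S^j(M_n^*)$, then the pole of $P(M_U)$ has order less than
$n/m$. We apply Proposition~\ref{prop:localization} to $A$ with
$\lambda = (m,0)$. The fixed locus is an affine space of dimension $n/m$. Its
general point $z$ is represented by a diagonal matrix $x$ with distinct non-zero
eigenvalues, which are permuted by multiplication by $\zeta$. Thus
$\zeta x = wxw^{-1}$, where $w$ is the matrix of a permutation without fixed
points.

Over a neighborhood of $z$, the map $M_n \to \Spec(A)$ is smooth and its fibers
are single conjugacy classes. So $M_U$ is locally free there. Evaluation at $x$
identifies $M_U(z)$ with the weight zero subspace of $U$, and every
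$h \in \Delta$ acts on it by $w$. This subspace has a basis consisting of tensor
products of a matrix unit $E_{ab}$ with a monomial in the matrix entries. The
element $w$ permutes this basis. It fixes no basis vector, since it fixes no
$E_{ab}$. Hence its trace is zero, and so is the right side of
\eqref{eqn:localization}.
\hfill $\square$

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm:hsop}:}
Suppose that $C_n$ has a bigraded system of parameters. It has $n^2+1$ elements.
For a primitive $\alpha \in \N^2$, let $\delta_{\alpha}$ be the dimension of the
fixed locus in $X_n$ of the kernel of $h^{\alpha}$. A parameter whose degree is
not in $\Z\alpha$ vanishes on this locus. Since the parameters define a finite
morphism, at least $\delta_{\alpha}$ of them have degree in $\Z\alpha$. Hence
\begin{equation}\label{eqn:count}
\sum_{\alpha} \delta_{\alpha} \le n^2+1.
\end{equation}

The pairs $(x,0)$ and $(0,y)$ show that $\delta_{(1,0)}, \delta_{(0,1)} \ge n$.
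Now let $\alpha = (a,b)$ be primitive with $a, b \ge 1$ and $a+b \le n$. We
identify $\Z^2/\Z\alpha$ with $\Z$ by $e_1 \mapsto b$ and $e_2 \mapsto -a$. Let
$\beta$ be the characteristic function of $\{0, \dots, n-1\}$, and let every
arrow within this set act by $1$. Any $a+b$ consecutive vertices lie on an
oriented cycle, given by addition of $b$ modulo $a+b$. So the support is strongly
connected and the module is graded-simple. By Lemmas~\ref{lem:gradedsimple}
and~\ref{lem:fixed}, it is simple and
\[
\delta_{\alpha} \ge 1 + (n-a) + (n-b) - n = n+1-(a+b).
\]
The number of such $\alpha$ with $a+b = i$ is given by Euler's function
$\varphi(i)$. We have $\varphi(2) = 1$, $\varphi(i) \ge 2$ for $i \ge 3$, and
$\varphi(5) = 4$. For $n \ge 5$, we therefore get
\[
\sum_{\alpha} \delta_{\alpha} \ge 2n + \sum_{i=2}^{n} \varphi(i)(n+1-i)
> 2n + (n-1) + (n-1)(n-2) = n^2+1.
\]
This contradicts \eqref{eqn:count}.
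\hfill $\square$

\end{document}
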